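\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[textheight=630pt,textwidth=468pt,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Stable low-rank matrix recovery via Gaussian rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nuclear norm minimization can reconstruct a matrix of approximately low rank
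from few noisy linear measurements. Kabanava, Kueng, Rauhut and Terstiege
proved that $Cr(n_1+n_2)$ measurements give uniform and stable recovery of
$n_1\times n_2$ matrices of rank $r$ when the measurement matrices have
independent standardized entries with bounded fourth moments. Their proof
rests on Mendelson's small ball method and on Lata{\l}a's bound for the norm of
a random matrix. We give a short, elementary proof that needs neither. It
replaces a matrix by an average of random rank one matrices with Gaussian
factors, and obtains uniformity from Hoeffding's lemma and Jensen's inequality.
No operator norm of a random matrix is estimated. Independence of the entries
turns out to be unnecessary: isotropy and a fourth moment bound on the
marginals suffice. The same argument covers rank one measurements generated by
Gaussian vectors or by approximate $4$-designs, including the positive
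semidefinite case, without logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}

A matrix of low rank has far fewer degrees of freedom than entries, and it can
often be computed from a correspondingly small number of linear measurements
\cite{RFP}. Phase retrieval \cite{CSV} and quantum state tomography
\cite{GLFBE} are two well-known applications. Kabanava, Kueng, Rauhut and
Terstiege \cite{KKRT} showed that the optimal order of random measurements
suffices even if the entries of the measurement matrices have only four finite
moments. This article gives a simpler proof of their theorem, which also yields
their recovery guarantees for rank one measurements.

The setting is as follows. Let $\KK$ be $\RR$ or $\CC$, and equip
$\KK^{n_1\times n_2}$ with the real inner product
$\ip{A}{Z}=\operatorname{Re}\tr(ZA^*)$. Independent copies $A_1,\ldots,A_m$ of
a random matrix $\Phi$ define the measurement map
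\[
\cA:\KK^{n_1\times n_2}\to\RR^m,\qquad \cA(Z)=\big(\ip{A_j}{Z}\big)_{j=1}^m.
\]
Given $b=\cA(X)+w$ with $\norm{w}_{\ell_2}\leq\eta$, one estimates $X$ by a
solution $X^\sharp$ of
\begin{equation}\label{eq:min}
\min_Z\ \norm{Z}_*\quad\text{subject to}\quad\norm{\cA(Z)-b}_{\ell_2}\leq\eta,
\end{equation}
where the nuclear norm $\norm{Z}_*$ is the sum of the singular values of $Z$.
The error is measured in the Frobenius norm $\norm{\cdot}_F$. It should be
controlled by $\eta$ and by $X_c=X-X_r$, where $X_r$ is the singular value
decomposition of $X$ truncated after its $r$ largest terms.

\subsection{Recovery under a fourth moment assumption}

For subgaussian entries, recovery from $m\geq Cr(n_1+n_2)$ measurements follows
from the restricted isometry property \cite{CP,RFP}. The extension to heavy
tails is the first main result of \cite{KKRT}.

\begin{theorem}[{\cite[Theorem 1]{KKRT}}]\label{th:main}
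Suppose that $\Phi\in\RR^{n_1\times n_2}$ has independent entries with
$\EE\Phi_{ij}=0$, $\EE\Phi_{ij}^2=1$ and $\EE\Phi_{ij}^4\leq C_4$. Let
$1\leq r\leq\min\{n_1,n_2\}$, $0<\rho<1$ and
\[
m\geq c_1\rho^{-2}r(n_1+n_2).
\]
With probability at least $1-e^{-c_2m}$, for all $X\in\RR^{n_1\times n_2}$ and
all $w$ with $\norm{w}_{\ell_2}\leq\eta$, every solution $X^\sharp$ of
\eqref{eq:min} satisfies
\[
\norm{X-X^\sharp}_F\leq\frac{2(1+\rho)^2}{(1-\rho)\sqrt r}\norm{X_c}_*
+\frac{3+\rho}{(1-\rho)c_3}\cdot\frac{\eta}{\sqrt m}.
\]
The constants $c_1,c_2,c_3>0$ depend on $C_4$ alone.
\end{theorem}

The proof in \cite{KKRT} passes through a robust null space property. The
matrices that could violate it are embedded in a convex hull of low-rank
matrices, and $\cA$ is bounded from below on them by the small ball method
\cite{KM,Tropp}. That method combines symmetrization, the contraction principle
and the bounded difference inequality. It leaves one with the expected operator
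norm of a randomly signed sum of the $A_j$, for which Lata{\l}a's theorem
\cite{Latala} is invoked. Later treatments of related models also rely on the
small ball method and an operator norm estimate; see the survey \cite{Fuchs}
and the recent articles \cite{Gilles,HL}.

Our proof uses none of these tools. Beyond the inequalities of Jensen, Markov
and Minkowski, it quotes only Hoeffding's lemma for a bounded scalar random
variable and, as in \cite{KKRT}, Mirsky's inequality for singular values. It
gives the following stronger statement, which we have not seen in the
literature.

\begin{theorem}\label{th:general}
Let $\kappa\geq3$ and suppose that $\Phi\in\RR^{n_1\times n_2}$ satisfies
\begin{equation}\label{eq:moments}
\EE\ip{\Phi}{M}^2=\norm{M}_F^2\quad\text{and}\quad
\EE\ip{\Phi}{M}^4\leq\kappa\norm{M}_F^4\qquad
\text{for all }M\in\RR^{n_1\times n_2}.
\end{equation}
Then the conclusion of Theorem~\ref{th:main} holds with $c_1,c_2$ depending on
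$\kappa$ alone and with the sharper error bound
\[
\norm{X-X^\sharp}_F\leq
\max\Big\{\frac{2\rho}{\sqrt r}\norm{X_c}_*,\ \frac{4\kappa\eta}{\sqrt m}\Big\}.
\]
\end{theorem}

The task is to bound $\cA(M)$ from below for all $M$ of unit Frobenius norm and
nuclear norm $O(\sqrt r)$. We round $M$ to the average $N$ of $k=O(r)$
independent rank one matrices $Y_1,\ldots,Y_k$ with mean $M$ and Gaussian
factors. These factors have only $k(n_1+n_2)$ coordinates, and bounded
functions of them can be controlled uniformly by shifting a Gaussian measure.
The obstacle is the rounding error $\ip{A_j}{N-M}$, which is not a function of
the factors alone. Its standard deviation, however, is at most the $L_2$-norm
of $\ip{A_j}{Y_1}/\sqrt k$. This is a Gaussian quadratic form, so with constant
probability it is comparable to its $L_2$-norm, \emph{whatever the matrix $A_j$
is}. The rounding error can therefore be charged to another bounded function of
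the same factors.

Each ingredient has a history. Approximation by a random average is Maurey's
empirical method \cite{Pisier}, which Oliveira \cite{Oliveira} and Lecu\'e and
Mendelson \cite{LM} used in sparse recovery. Lemma~\ref{lm:shift} below is a
standard PAC-Bayesian inequality \cite{McAllester}. Oliveira \cite{Oliveira}
applied such inequalities to lower bounds under fourth moment assumptions, and
Catoni and Giulini \cite{CG} applied them to matrices by perturbing both
vectors in a bilinear form. Truncating the measurements is borrowed from the
small ball method. Closest to our treatment of the rounding error is an
argument of Depersin and Lecu\'e \cite[Proposition 1]{DL} in robust mean
estimation, where Gaussian rounding extends a quantile bound from unit vectors
to positive semidefinite matrices of trace one. What we add is the comparison
\eqref{eq:sandwich}, which lets a single PAC-Bayesian estimate cover the whole
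nuclear norm ball.

Our constants are explicit but large. In particular, we do not recover the
bound of roughly $10r(n_1+n_2)$ that \cite[Section 4]{KKRT} obtains for
Gaussian entries by a separate argument.

\subsection{Hermitian and positive semidefinite matrices}

Let $\cH_n$ be the space of complex Hermitian $n\times n$ matrices. We consider
the two rank one models of \cite{KKRT,KRT}. In the \emph{Gaussian model},
$\Phi=aa^*$ for a complex standard Gaussian vector $a\in\CC^n$, normalized by
$\EE|a_i|^2=1$. In the \emph{design model},
$\Phi=\sqrt{n(n+1)}\,\omega\omega^*$, where the unit vector $\omega\in\CC^n$ is
drawn from an approximate $4$-design. To make this precise, let $u$ be uniform
on the unit sphere of $\CC^n$ and put
\[
\Gamma_t=\EE(\omega\omega^*)^{\otimes t}-\EE(uu^*)^{\otimes t},\qquad
D_t=\binom{n+t-1}{t}.
\]
We ask for the same accuracy as \cite[Section 7]{KKRT}, namely
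\begin{equation}\label{eq:design}
D_4\norm{\Gamma_4}_*\leq\frac14\qquad\text{or}\qquad
D_4\norm{\Gamma_4}_\infty\leq\frac1{16r^2}.
\end{equation}

\begin{theorem}\label{th:rankone}
There are universal constants $C,c>0$ such that in both models, for
$1\leq r\leq n$ and $m\geq Crn$, the following hold with probability at least
$1-e^{-cm}$.
\begin{enumerate}[(a)]
\item For all $X\in\cH_n$ and all $w$ with $\norm{w}_{\ell_2}\leq\eta$, every
solution $X^\sharp$ of \eqref{eq:min} over $\cH_n$ satisfies
\[
\norm{X-X^\sharp}_F\leq\frac{2}{\sqrt r}\norm{X_c}_*+\frac{C\eta}{\sqrt m}.
\]
\item For all positive semidefinite $X,Z\in\cH_n$ and all $1\leq p\leq2$,
\[
\norm{Z-X}_p\leq Cr^{1/p-1/2}
\Big(\frac{\norm{X_c}_*}{\sqrt r}+\frac{\norm{\cA(Z-X)}_{\ell_2}}{\sqrt m}\Big).
\]
\end{enumerate}
\end{theorem}

This contains Theorems 2, 3 and 4 of \cite{KKRT}, where designs require
$m\geq Crn\log n$. The logarithm for $4$-designs has already been removed by
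Huang and Li \cite{HL}, whose approach combines the small ball method with
results on heavy-tailed covariance estimation. Statements like (b) allow
recovery by least squares over the positive semidefinite cone, and go back to
\cite{CL,DH} for $r=1$. The proofs in \cite{HL,KKRT} bound the condition number
of $\sum_jA_j$; this step is not needed here.

\subsection{Notation}

The singular values $\sigma_j(Z)$ are listed in non-increasing order, and
$\norm{Z}_p$ is their $\ell_p$-norm, so that $\norm{Z}_\infty$ is the operator
norm. For a random variable $\xi$ we write
$\norm{\xi}_{L_p}=(\EE|\xi|^p)^{1/p}$. Throughout,
\[
\psi(t)=\min\{|t|,1\}.
\]
This function satisfies $|\psi(s)-\psi(t)|\leq\psi(s-t)$ and
$\psi(st)\geq\psi(s)\psi(t)$ for all $s,t\in\RR$.

\section{A uniform lower bound on the nuclear norm ball}

All three theorems rest on the next estimate. We regard
$\KK^{n_1}\times\KK^{n_2}$ as a real Euclidean space and denote its dimension
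by $d$. Thus $d=n_1+n_2$ for $\KK=\RR$ and $d=2(n_1+n_2)$ for $\KK=\CC$.

\begin{proposition}\label{prop:uniform}
Suppose that $\EE\ip{\Phi}{Y}^2\leq\norm{Y}_F^2$ for all
$Y\in\KK^{n_1\times n_2}$ of rank one. Let $R\geq1$, $0<\delta<1$ and
$m\geq2\delta^{-4}R^2d$. Then, with probability at least $1-e^{-\delta^2m}$,
\[
\frac1m\sum_{j=1}^m\psi(\ip{A_j}{M})\geq\EE\psi(\ip{\Phi}{M})-104\,\delta
\qquad\text{for all $M$ with }\norm{M}_*\leq R.
\]
\end{proposition}

We prepare the proof with two standard lemmas. Call a real random variable
$\xi$ \emph{$\kappa$-regular} if $\EE\xi^4\leq\kappa(\EE\xi^2)^2<\infty$.

\begin{lemma}\label{lm:regular}
Let $\kappa\geq3$.
\begin{enumerate}[(a)]
\item A sum of independent, centered, $\kappa$-regular variables is
$\kappa$-regular.
\item A real quadratic form in a centered Gaussian vector is $25$-regular.
\item If $\xi$ is $\kappa$-regular, then
$\psi(\norm{\xi}_{L_2})\leq\kappa\,\EE\psi(\xi)$.
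\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expanding the fourth power gives
\[
\EE\Big(\sum_i\xi_i\Big)^4=\sum_i\EE\xi_i^4+3\sum_{i\neq j}\EE\xi_i^2\,\EE\xi_j^2
\leq\kappa\Big(\sum_i\EE\xi_i^2\Big)^2.
\]

(b) After diagonalization the form is $q=\sum_i\lambda_ig_i^2$ with independent
standard Gaussian $g_i$. Since $\EE(g_i^2-1)^2=2$ and $\EE(g_i^2-1)^4=60$, part
(a) shows that $q-\EE q$ is $15$-regular. Hence
$\norm{q}_{L_4}\leq|\EE q|+2\norm{q-\EE q}_{L_2}\leq\sqrt5\,\norm{q}_{L_2}$.

(c) Because $\psi(st)\geq\psi(s)\psi(t)$, we may assume $\norm{\xi}_{L_2}=1$.
For all $t$ we have $t^2-t^4/4\leq\min\{t^2,1\}\leq\psi(t)$. Taking
$t=\sqrt{2/\kappa}\,\xi$, so that $\psi(t)\leq\psi(\xi)$, we get
$\EE\psi(\xi)\geq2/\kappa-1/\kappa=1/\kappa$.
\end{proof}

\begin{lemma}\label{lm:shift}
Let $h$ be a standard Gaussian vector in a Euclidean space $V$, independent of
the $A_j$. Let $F(A,\theta)$ be a measurable function of a matrix $A$ and of
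$\theta\in V$, with values in an interval of length $L$, and put
\[
\Delta(\theta)=\EE F(\Phi,\theta)-\frac1m\sum_{j=1}^mF(A_j,\theta).
\]
For $\delta>0$, with probability at least $1-e^{-\delta^2m}$,
\begin{equation}\label{eq:shift}
\EE_h\Delta(h+\mu)\leq
L\Big(\frac{3\delta}{4}+\frac{\norm{\mu}_{\ell_2}^2}{8\delta m}\Big)
\qquad\text{for all }\mu\in V.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $L=1$. Hoeffding's lemma \cite{Hoeffding} states that
$\EE e^{\lambda(\EE\xi-\xi)}\leq e^{\lambda^2/8}$ if $\xi$ takes values in an
interval of length one. With $\lambda=4\delta$ and $G=4\delta m\Delta$,
independence gives $\EE e^{G(\theta)}\leq e^{2\delta^2m}$ for each $\theta$. By
Fubini's theorem and Markov's inequality,
$\EE_he^{G(h)}\leq e^{3\delta^2m}$ with probability at least
$1-e^{-\delta^2m}$. On this event, a shift of the Gaussian density and Jensen's
inequality show that for every $\mu$,
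\[
e^{3\delta^2m}\geq\EE_he^{G(h)}
=\EE_he^{G(h+\mu)-\ip{h}{\mu}-\norm{\mu}_{\ell_2}^2/2}
\geq e^{\EE_hG(h+\mu)-\norm{\mu}_{\ell_2}^2/2}.
\]
Take logarithms and divide by $4\delta m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Put $k=\lceil R^2/\delta^2\rceil$, so that $kd\leq\delta^2m$, and let
$V=(\KK^{n_1}\times\KK^{n_2})^k$. For $\theta=(x_l,y_l)_{l=1}^k\in V$ define
\[
Y_l=\frac Rd\,x_ly_l^*,\qquad N=\frac1k\sum_{l=1}^kY_l,\qquad
F(A,\theta)=\psi(\ip{A}{N})-25\,\psi\Big(\frac{\ip{A}{Y_1}}{\sqrt k}\Big).
\]
The function $F$ does not depend on $M$ and takes values in $[-25,1]$. Fix
$A_1,\ldots,A_m$ for which \eqref{eq:shift} holds with $L=26$.

\emph{Rounding.} Let $M=\sum_i\sigma_iu_iv_i^*$ be a singular value
decomposition, with $\sum_i\sigma_i\leq R$. Using independent real standard
Gaussian variables $g_{li}$, independent of $h$ and $\Phi$, set
\[
\theta=h+\mu,\qquad
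\mu_l=\sqrt{\frac dR}\,\sum_i\sqrt{\sigma_i}\,g_{li}\,(u_i,v_i),
\qquad l=1,\ldots,k.
\]
The blocks $(x_l,y_l)$ of $\theta$ are independent, identically distributed,
centered Gaussian vectors, and $\EE Y_l=M$. Moreover
$\EE\norm{\mu_l}_{\ell_2}^2\leq2d$, and so
$\EE\norm{\mu}_{\ell_2}^2\leq2\delta^2m$. Averaging \eqref{eq:shift} over $\mu$
gives
\begin{equation}\label{eq:delta}
\EE_\theta\Delta(\theta)\leq26\,\delta.
\end{equation}
The real coordinates $z_1,\ldots,z_d$ of $(x_1,y_1)$ satisfy
$\sum_i\EE z_i^2\leq3d$ and $\norm{z_i^2}_{L_2}=\sqrt3\,\EE z_i^2$. Since
$\norm{Y_1}_F\leq\frac{R}{2d}\sum_iz_i^2$, Minkowski's inequality yields
\begin{equation}\label{eq:size}
(\EE\norm{Y_1}_F^2)^{1/2}\leq\frac R{2d}\cdot3\sqrt3\,d\leq3R.
\end{equation}

\emph{Comparison.} For an arbitrary fixed matrix $A$, consider
$q=\ip{A}{Y_1}/\sqrt k$ and put $s(A)=(\EE_\theta q^2)^{1/2}$. The variable
$\ip{A}{N}$ has mean $\ip{A}{M}$ and variance at most $s(A)^2$. As $q$ is a
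Gaussian quadratic form, parts (b) and (c) of Lemma~\ref{lm:regular} apply to
it, and
\[
\big|\EE_\theta\psi(\ip{A}{N})-\psi(\ip{A}{M})\big|
\leq\EE_\theta\psi(\ip{A}{N-M})\leq\psi(s(A))\leq25\,\EE_\theta\psi(q).
\]
Both $\psi(s(A))$ and $\EE_\theta\psi(q)$ are at most $s(A)$. It follows that
\begin{equation}\label{eq:sandwich}
\psi(\ip{A}{M})-26\,s(A)\leq\EE_\theta F(A,\theta)\leq\psi(\ip{A}{M}).
\end{equation}

\emph{Conclusion.} Use the upper bound in \eqref{eq:sandwich} for each $A_j$,
then \eqref{eq:delta}, and then the lower bound in \eqref{eq:sandwich} for
$\Phi$:
\[
\frac1m\sum_{j=1}^m\psi(\ip{A_j}{M})
\geq\EE_\Phi\EE_\theta F(\Phi,\theta)-26\,\delta
\geq\EE\psi(\ip{\Phi}{M})-26\,\EE s(\Phi)-26\,\delta.
\]
Finally, $Y_1$ has rank at most one, so the hypothesis on $\Phi$ and
\eqref{eq:size} give
\[
\EE[s(\Phi)^2]=\frac1k\,\EE_\theta\EE_\Phi\ip{\Phi}{Y_1}^2
\leq\frac{9R^2}{k}\leq9\delta^2.
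\]
Thus $\EE s(\Phi)\leq3\delta$, and the total loss is at most $104\,\delta$.
\end{proof}

\section{Measurement matrices with four finite moments}

To pass from Proposition~\ref{prop:uniform} to recovery we need the usual
deterministic bound on the nuclear norm of the error. We include its proof,
which is the computation made in \cite[Section 3]{KKRT}.

\begin{lemma}\label{lm:cone}
For $X,Z\in\KK^{n_1\times n_2}$ and $M=Z-X$,
\[
\norm{M}_*\leq2\sqrt r\,\norm{M}_F+2\norm{X_c}_*+\norm{Z}_*-\norm{X}_*.
\]
\end{lemma}

\begin{proof}
Mirsky's inequality \cite{Mirsky} states that
$\norm{X+M}_*\geq\sum_j|\sigma_j(X)-\sigma_j(M)|$. Splitting the sum after
$j=r$, we find
\[
\norm{Z}_*\geq\norm{X_r}_*-\norm{M_r}_*+\norm{M_c}_*-\norm{X_c}_*
=\norm{X}_*-2\norm{X_c}_*+\norm{M}_*-2\norm{M_r}_*.
\]
It remains to use $\norm{M_r}_*\leq\sqrt r\,\norm{M}_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
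Set $R=(2+\rho^{-1})\sqrt r$, $\delta=1/(208\kappa)$, $c_1=18\delta^{-4}$ and
$c_2=\delta^2$. Since $R^2\leq9\rho^{-2}r$, Proposition~\ref{prop:uniform}
applies, and we work on its event. If $\norm{M}_F=1$, then
$\EE\psi(\ip{\Phi}{M})\geq1/\kappa$ by \eqref{eq:moments} and
Lemma~\ref{lm:regular}(c). If also $\norm{M}_*\leq R$, we obtain
\[
\frac{\norm{\cA(M)}_{\ell_2}}{\sqrt m}
\geq\frac1m\sum_{j=1}^m\psi(\ip{A_j}{M})
\geq\frac1\kappa-104\,\delta=\frac1{2\kappa}.
\]
By homogeneity,
\begin{equation}\label{eq:lower}
\norm{M}_F\leq\frac{2\kappa}{\sqrt m}\norm{\cA(M)}_{\ell_2}
\qquad\text{whenever }\norm{M}_*\leq R\norm{M}_F.
\end{equation}

Now let $M=X^\sharp-X$. As $X$ is feasible for \eqref{eq:min}, we have
$\norm{\cA(M)}_{\ell_2}\leq2\eta$ and $\norm{X^\sharp}_*\leq\norm{X}_*$. If
$\norm{M}_*\leq R\norm{M}_F$, then \eqref{eq:lower} gives
$\norm{M}_F\leq4\kappa\eta/\sqrt m$. Otherwise Lemma~\ref{lm:cone} gives
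$(R-2\sqrt r)\norm{M}_F\leq2\norm{X_c}_*$, that is,
$\norm{M}_F\leq2\rho\norm{X_c}_*/\sqrt r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lm:regular}(a), the sum $\ip{\Phi}{M}=\sum_{i,j}M_{ij}\Phi_{ij}$
satisfies \eqref{eq:moments} with $\kappa=\max\{3,C_4\}$.
Theorem~\ref{th:general} now gives the claim with $c_3=3/(4\kappa)$.
\end{proof}

\begin{remark}
The Frobenius robust rank null space property of \cite{KKRT} is also contained
in \eqref{eq:lower}. If $\norm{M_r}_F>\rho\norm{M_c}_*/\sqrt r$, then
$\norm{M}_*\leq(1+\rho^{-1})\sqrt r\,\norm{M}_F\leq R\norm{M}_F$. Hence every
$M$ satisfies
\[
\norm{M_r}_F\leq\frac{\rho}{\sqrt r}\norm{M_c}_*
+\frac{2\kappa}{\sqrt m}\norm{\cA(M)}_{\ell_2}.
\]
\end{remark}

\section{Rank one measurements from Gaussian vectors and 4-designs}

The proof of Theorem~\ref{th:main} is complete, and we turn to
Theorem~\ref{th:rankone}. The rank one models are not isotropic, so we replace
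the Frobenius norm on $\cH_n$ by
\[
\nu(M)=\big(\norm{M}_F^2+(\tr M)^2\big)^{1/2}.
\]
The only further input is a moment computation of the kind carried out in
\cite{KRT}.

\begin{lemma}\label{lm:rankone}
In both models, every $M\in\cH_n$ with $\nu(M)=1$ and
$\norm{M}_*\leq3\sqrt r$ satisfies
\[
\big|\EE\ip{\Phi}{M}^2-1\big|\leq\frac58\qquad\text{and}\qquad
\EE\ip{\Phi}{M}^4\leq150.
\]
\end{lemma}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $M$. In the Gaussian
model, $a^*Ma$ is distributed as $\sum_i\lambda_i|a_i|^2$, which has mean
$\tr M$ and variance $\norm{M}_F^2$. Its second moment is therefore $1$, and
its fourth moment is at most $25$ by Lemma~\ref{lm:regular}(b). We may write
$a=\norm{a}_{\ell_2}u$ with independent factors, where
$\EE\norm{a}_{\ell_2}^4=n(n+1)=2D_2$ and
$\EE\norm{a}_{\ell_2}^8\geq(2D_2)^2$. So $\sqrt{2D_2}\,u^*Mu$ also has second
moment $1$ and fourth moment at most $25$. Replacing $u$ by $\omega$ changes
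these two moments by
\[
e_2=2D_2\tr(\Gamma_2M^{\otimes2})\qquad\text{and}\qquad
e_4=4D_2^2\tr(\Gamma_4M^{\otimes4}).
\]
It suffices to show that $|e_2|\leq5/8$ and $|e_4|\leq125$. Note that
$D_2\leq D_4$ and $D_2^2\leq6D_4$, and that $\Gamma_2$ is a partial trace of
$\Gamma_4$.

Under the first condition in \eqref{eq:design}, the bounds
$\norm{\Gamma_2}_*\leq\norm{\Gamma_4}_*$ and $\norm{M}_\infty\leq1$ give
$|e_2|\leq1/2$ and $|e_4|\leq6$.

Under the second condition, put $\gamma=1/(16r^2)$. Then
$|e_4|\leq24\gamma\norm{M}_*^4\leq122$. Recall that
$\EE(uu^*)^{\otimes t}=P_t/D_t$, where $P_t$ is the orthogonal projector onto
the symmetric subspace of $(\CC^n)^{\otimes t}$; see \cite{Scott}. As
$\Gamma_t$ is supported on this subspace, we have
$\pm\Gamma_4\preccurlyeq\gamma P_4/D_4$, and a partial trace gives
$\pm\Gamma_2\preccurlyeq\gamma P_2/D_2$. On the symmetric subspace,
$M^{\otimes2}$ has the eigenvalues $\lambda_i\lambda_j$ with $i\leq j$.
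Therefore
\[
|e_2|\leq2\gamma\sum_{i\leq j}|\lambda_i\lambda_j|
=\gamma\big(\norm{M}_*^2+\norm{M}_F^2\big)
\leq\frac{9r+1}{16r^2}\leq\frac58.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rankone}(a)]
Let $Y\in\CC^{n\times n}$ have rank one and put $H=(Y+Y^*)/2$. Then
$\ip{\Phi}{Y}=\ip{\Phi}{H}$ and $\nu(H)^2\leq2\norm{Y}_F^2$. Since $H$ has rank
at most two, $\norm{H}_*\leq\sqrt2\,\nu(H)$, and Lemma~\ref{lm:rankone} gives
$\EE\ip{\Phi}{Y}^2\leq\frac{13}8\nu(H)^2\leq4\norm{Y}_F^2$. Hence, for
$m\geq Crn$, Proposition~\ref{prop:uniform} applies to $\Phi/2$ with $d=4n$,
$R=3\sqrt r$ and $104\,\delta=1/8000$.

For $M$ as in Lemma~\ref{lm:rankone}, the variable $\ip{\Phi/2}{M}$ is
$1100$-regular and has $L_2$-norm at least $0.3$. By
Lemma~\ref{lm:regular}(c), $\EE\psi(\ip{\Phi/2}{M})\geq1/4000$. As in the
derivation of \eqref{eq:lower}, we conclude that with probability at least
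$1-e^{-\delta^2m}$,
\begin{equation}\label{eq:lowerH}
\nu(M)\leq\frac{4000}{\sqrt m}\norm{\cA(M)}_{\ell_2}
\qquad\text{for all $M\in\cH_n$ with }\norm{M}_*\leq3\sqrt r\,\nu(M).
\end{equation}
Let $M=X^\sharp-X$ and note that $\norm{M}_F\leq\nu(M)$. If \eqref{eq:lowerH}
applies to $M$, then $\nu(M)\leq8000\,\eta/\sqrt m$. Otherwise
Lemma~\ref{lm:cone} gives
$3\sqrt r\,\nu(M)\leq2\sqrt r\,\nu(M)+2\norm{X_c}_*$, so that
$\nu(M)\leq2\norm{X_c}_*/\sqrt r$.
\end{proof}

\section{Positive semidefinite matrices}

The estimate \eqref{eq:lowerH} controls the trace of $M$ as well as its
Frobenius norm. On the positive semidefinite cone, this takes the place of
minimizing the nuclear norm.

\begin{proof}[Proof of Theorem~\ref{th:rankone}(b)]
Assume \eqref{eq:lowerH} and let $M=Z-X$. Since $X$ and $Z$ are positive
semidefinite, $\norm{Z}_*-\norm{X}_*=\tr M$. By Lemma~\ref{lm:cone} and the
Cauchy--Schwarz inequality,
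\begin{equation}\label{eq:conePSD}
\norm{M}_*\leq2\sqrt r\,\norm{M}_F+\tr M+2\norm{X_c}_*
\leq\sqrt{5r}\,\nu(M)+2\norm{X_c}_*.
\end{equation}
Put $B=\norm{X_c}_*/\sqrt r+\norm{\cA(M)}_{\ell_2}/\sqrt m$. Either
\eqref{eq:lowerH} applies to $M$, or \eqref{eq:conePSD} gives
$(3-\sqrt5)\,\nu(M)\leq2B$. In both cases $\norm{M}_F\leq\nu(M)\leq4000B$.
Inserting this into \eqref{eq:conePSD} yields $\norm{M}_*\leq9000\sqrt r\,B$.
By H\"older's inequality,
\[
\norm{M}_p\leq\norm{M}_*^{2/p-1}\norm{M}_F^{2-2/p}\leq9000\,r^{1/p-1/2}B.
\qedhere
\]
\end{proof}

\end{document}
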